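# Two Short Proofs in the Orthologic of Epistemic Modals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holliday and Mandelkern's theory of 'might' and 'must' rests on two results. The epistemic orthologics $\mathsf{EO}$ and $\mathsf{EO}^+$ are sound and complete for a semantics of partial possibilities, and every Boolean algebra of non-modal propositions lifts to a frame for that semantics. We give simpler proofs of both results at full strength. For completeness, we take possibilities to be directed sets of consistent formulas. The modals then act on a possibility member by member, and the conditions linking accessibility to compatibility reduce to two one-line calculations. No Lindenbaum–Tarski algebra, generated filter, or representation theorem is needed. For the lifting, we treat possibilities as intervals and show that the range of $\Box$ is a powerset algebra. This one fact yields the regularity of accessibility, the S5 laws, and classicality at every modal level.

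**Keywords:** epistemic modals, ortholattices, possibility semantics, completeness, Boolean algebras

## 1 Introduction

Sentence (1) sounds contradictory, and as Yalcin (2007) stressed, the effect survives in embeddings such as (2):

(1) # The key is in the drawer, and it might not be.

(2) # Suppose that the key is in the drawer and it might not be.

Classical logic cannot count $p\wedge\Diamond\neg p$ as a contradiction without letting $\Diamond\neg p$ entail $\neg p$. Holliday and Mandelkern (2024), henceforth HM, respond by giving up distributivity. Their logic $\mathsf{EO}$ adds epistemic modals to orthologic, and its extension $\mathsf{EO}^+$ restores classical reasoning within each level of modal nesting.

Their central theorem says that these logics are sound and complete for a possibility semantics, which therefore agrees with their algebraic semantics (HM, Theorems 4.37 and 4.45, with 3.26 and 3.40). Their second main result builds a frame for $\mathsf{EO}^+$ from any Boolean algebra (HM, Theorems 5.7 and 5.11). Our aim is to prove both more simply. In each case, we compute the action of $\Box$ on a family of sets and read off the frame conditions from the answer.

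We fix the logics and algebras in § 2. In § 3, we review the frames and restate their defining conditions in terms of $\Box$. We prove completeness in § 4 and the lifting theorem in § 5. In § 6, we compare the proofs with earlier ones and record what is borrowed, and we conclude in § 7. The definitions in §§ 2–3 are HM's, but we assume none of their results. Numbered references to HM follow the arXiv version marked as forthcoming in the journal.

## 2 Algebraic semantics

### 2.1 Language and logic

There are two countably infinite sets of variables: $\mathsf{Prop}$, for arbitrary propositions, and $\mathsf{Bool}$, for non-epistemic ones.

**Definition 2.1.** The language $\mathcal{EL}^+$ is built from $\top$ and the variables using $\neg$, $\wedge$, and $\Box$. Its fragment without variables from $\mathsf{Bool}$ is $\mathcal{EL}$. We abbreviate $\bot:=\neg\top$, $\varphi\vee\psi:=\neg(\neg\varphi\wedge\neg\psi)$, and $\Diamond\varphi:=\neg\Box\neg\varphi$.

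Let $\mathcal B_0$ be the set of formulas containing neither $\Box$ nor a variable from $\mathsf{Prop}$. Let $\mathcal B_{n+1}$ be the closure of $\{\Box\varphi\mid\varphi\in\mathcal B_n\}$ under $\neg$ and $\wedge$.

**Definition 2.2.** $\mathsf{EO}$ is the least relation $\vdash$ on $\mathcal{EL}$ satisfying rules 1–15 below. $\mathsf{EO}^+$ is the least relation on $\mathcal{EL}^+$ satisfying rules 1–16.

1. $\varphi\vdash\top$.
2. $\varphi\vdash\varphi$.
3. $\varphi\wedge\psi\vdash\varphi$.
4. $\varphi\wedge\psi\vdash\psi$.
5. $\varphi\vdash\neg\neg\varphi$.
6. $\neg\neg\varphi\vdash\varphi$.
7. $\varphi\wedge\neg\varphi\vdash\psi$.
8. If $\varphi\vdash\psi$ and $\psi\vdash\chi$, then $\varphi\vdash\chi$.
9. If $\varphi\vdash\psi$ and $\varphi\vdash\chi$, then $\varphi\vdash\psi\wedge\chi$.
10. If $\varphi\vdash\psi$, then $\neg\psi\vdash\neg\varphi$.
11. If $\varphi\vdash\psi$, then $\Box\varphi\vdash\Box\psi$.
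12. $\Box\varphi\wedge\Box\psi\vdash\Box(\varphi\wedge\psi)$.
13. $\varphi\vdash\Box\top$.
14. $\Box\varphi\vdash\varphi$.
15. $\neg\varphi\wedge\Diamond\varphi\vdash\bot$ (Wittgenstein's Law).
16. $\alpha\wedge(\beta\vee\gamma)\vdash(\alpha\wedge\beta)\vee(\alpha\wedge\gamma)$, for $\alpha,\beta,\gamma$ in a common $\mathcal B_n$.

We use rules 1–10 without comment. They imply that $\bot$ entails everything and that $\varphi\vdash\neg\psi$ iff $\psi\vdash\neg\varphi$. Call $\varphi$ *consistent* if $\varphi\nvdash\bot$, or equivalently, $\top\nvdash\neg\varphi$.

### 2.2 Epistemic ortholattices

**Definition 2.3.** An *ortholattice* is a bounded lattice with an order-reversing involution $\neg$ such that $a\wedge\neg a=0$. It is *Boolean* if it is distributive.

An *epistemic ortholattice* also has an operation $\Box$ that preserves $\wedge$ and $1$ and satisfies $\Box a\le a$ and $\neg a\wedge\Diamond a=0$, where $\Diamond=\neg\Box\neg$. It is *S5* if $\Box a\le\Box\Box a$ and $\Diamond a\le\Box\Diamond a$.

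Given a distinguished subortholattice $B_0$, let $B_{n+1}$ be the subortholattice generated by $\{\Box b\mid b\in B_n\}$. If every $B_n$ is Boolean, we have an *epistemic ortho-Boolean lattice*.

A valuation sends $\mathsf{Prop}$ into the lattice and $\mathsf{Bool}$ into $B_0$, and it extends homomorphically to formulas. We say that $\varphi$ *entails* $\psi$ over a class of algebras if the value of $\varphi$ is always below that of $\psi$.

We need one standard test for distributivity.

**Lemma 2.4.** An ortholattice is Boolean iff $a\wedge b=0$ always implies $a\le\neg b$.

*Proof.* Given distributivity and $a\wedge b=0$, we have $a=a\wedge(b\vee\neg b)=a\wedge\neg b$.

For the converse, put $d=(a\wedge b)\vee(a\wedge c)$ and $u=a\wedge\neg d$. Then $b\wedge u=c\wedge u=0$, so $b\vee c\le\neg u$. Hence $a\wedge(b\vee c)\wedge\neg d\le u\wedge\neg u=0$, which gives $a\wedge(b\vee c)\le d$. ∎

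## 3 Possibility semantics

### 3.1 Review of compatibility frames

**Definition 3.1.** A *compatibility frame* $\mathcal F$ is a nonempty set $S$ with a reflexive and symmetric relation $\between$. For $U\subseteq S$, let
$$\neg U=\{x\in S\mid \text{there is no } y\in U\text{ with }x\between y\}.$$
The set $U$ is *regular* if $\neg\neg U\subseteq U$. We say that $z$ *refines* $y$ if everything compatible with $z$ is compatible with $y$. The set ${\downarrow}y$ of refinements of $y$ is thus $\neg\neg\{y\}$.

By symmetry, $U\subseteq\neg V$ iff $V\subseteq\neg U$. It follows that $\neg$ reverses inclusion, that $U\subseteq\neg\neg U$, and that $\neg\neg\neg U=\neg U$. So the regular sets are exactly those of the form
$$\neg T=\bigcap_{y\in T}\neg\{y\},$$
and they are closed under arbitrary intersections. By reflexivity, $U\cap\neg U=\varnothing$. The regular sets therefore form a complete ortholattice $O(\mathcal F)$, with bounds $\varnothing$ and $S$ (Birkhoff 1940).

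### 3.2 Adding accessibility

For a relation $R$ on $S$ and $U\subseteq S$, put $\Box U=\{x\mid xRy\text{ implies }y\in U\}$ and $\Diamond U=\neg\Box\neg U$. Note that $\Box$ preserves arbitrary intersections.

**Definition 3.2.** An *epistemic compatibility frame* is a compatibility frame with a reflexive relation $R$ satisfying:

- *$R$-regularity*: if $xRy'\between y$, then some $x'\between x$ belongs to $\Diamond{\downarrow}y$;
- *Knowability*: for each $y$, there is an $x$ all of whose $R$-successors refine $y$.

Both conditions concern the value of $\Box$ on a set determined by one point.

**Lemma 3.3.** A compatibility frame $\mathcal F$ with a reflexive relation $R$ is epistemic iff for every $y\in S$:

1. $\Box\neg\{y\}$ is regular;
2. $\Box\neg\neg\{y\}$ is nonempty.

In that case, $O(\mathcal F)$ with $\Box$ is an epistemic ortholattice.

*Proof.* Put $N=\Box\neg\{y\}$, so that $\Diamond{\downarrow}y=\neg\Box\neg\neg\neg\{y\}=\neg N$. The hypothesis of $R$-regularity holds for some $y'$ iff $x\notin N$, and its conclusion says that $x\notin\neg\neg N$. So $R$-regularity is condition 1. Knowability is condition 2, since ${\downarrow}y=\neg\neg\{y\}$.

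Assume both conditions. Every regular set is an intersection of sets $\neg\{y\}$, so $\Box$ preserves regularity. Reflexivity of $R$ gives $\Box U\subseteq U$. Finally, for regular $U$, let $W=\neg U\cap\Diamond U$. Then $\Box W\subseteq\Box\neg U\cap\Diamond U=\varnothing$. Any $y\in W$ would have $\neg\neg\{y\}\subseteq W$, contrary to condition 2. Hence $W=\varnothing$. ∎

### 3.3 Distinguishing Boolean propositions

**Definition 3.4.** Equip an epistemic compatibility frame with a nonempty family $\mathbb B_0$ of regular sets closed under $\cap$ and $\neg$. Let $\mathbb B_{n+1}$ be the closure of $\{\Box U\mid U\in\mathbb B_n\}$ under $\cap$ and $\neg$. The frame is *stratified* if for all $n$ and $U,V\in\mathbb B_n$, we have $U\cap V\ne\varnothing$ whenever a point of $U$ is compatible with a point of $V$.

The condition says that $U\cap V=\varnothing$ implies $U\subseteq\neg V$. By Lemma 2.4, then, the frame is stratified iff each $\mathbb B_n$ is Boolean, that is, iff $O(\mathcal F)$ with $\mathbb B_0$ is an epistemic ortho-Boolean lattice.

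A *model* on $\mathcal F$ is a valuation in $O(\mathcal F)$, and a formula is *true* at the points in its value. Entailment over a class of frames is preservation of truth at every point of every model.

## 4 Constructing possibilities from formulas

Let $\vdash$ be either $\mathsf{EO}$ or $\mathsf{EO}^+$. The next lemma contains our only use of Wittgenstein's Law in the construction.

**Lemma 4.1.** Both $\Box$ and $\Diamond$ are monotone with respect to $\vdash$ and preserve consistency.

*Proof.* Monotonicity follows from rule 11 and contraposition. Rule 14 gives $\psi\vdash\Diamond\psi$, so $\Diamond$ preserves consistency. If $\Box\psi$ is inconsistent, then so is $\Box\neg\neg\psi$. Then $\top\vdash\Diamond\neg\psi$, so $\psi\vdash\neg\neg\psi\wedge\Diamond\neg\psi\vdash\bot$ by rule 15. ∎

We now choose a notion of possibility that any such operation preserves.

**Definition 4.2.** A *base* is a nonempty set $x$ of consistent formulas such that for all $\varphi,\psi\in x$, some $\chi\in x$ has $\chi\vdash\varphi\wedge\psi$. Write $x\vdash\varphi$ if $\chi\vdash\varphi$ for some $\chi\in x$, and let $|\varphi|$ be the set of bases $x$ with $x\vdash\varphi$. The *canonical frame* is the set $S$ of all bases, with:

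- $x\between y$ iff there is no $\psi\in y$ with $x\vdash\neg\psi$;
- $xRy$ iff for all $\varphi$, $x\vdash\Box\varphi$ implies $y\vdash\varphi$.

If $\varphi$ is consistent, then $\{\varphi\}$ is a base. In particular $S\ne\varnothing$, since the two-element algebra shows that $\top$ is consistent. By Lemma 4.1, if $y$ is a base, so are
$$y^\Box=\{\Box\psi\mid\psi\in y\}\qquad\text{and}\qquad y^\Diamond=\{\Diamond\psi\mid\psi\in y\}.$$

The relation $\between$ is symmetric because $\varphi\vdash\neg\psi$ iff $\psi\vdash\neg\varphi$. It is reflexive because $\psi\in x$ and $x\vdash\neg\psi$ would make some member of $x$ inconsistent. Rule 14 makes $R$ reflexive. Finally, the definition of $\between$ says that
$$\neg\{y\}=\bigcup_{\psi\in y}|\neg\psi|.\tag{$*$}$$

**Lemma 4.3.** For all formulas $\varphi,\psi$ and every set $\Gamma$ of formulas:

1. $|\top|=S$ and $|\varphi\wedge\psi|=|\varphi|\cap|\psi|$;
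2. $\neg|\varphi|=|\neg\varphi|$;
3. $\Box\bigcup_{\varphi\in\Gamma}|\varphi|=\bigcup_{\varphi\in\Gamma}|\Box\varphi|$.

*Proof.* Part 1 is immediate from the definition of a base.

For part 2, if $x\vdash\neg\varphi$ and $y\vdash\varphi$, then $x\vdash\neg\psi$ for some $\psi\in y$, so $x$ is not compatible with $y$. If instead $x\nvdash\neg\varphi$, then $\varphi$ is consistent, and $x\between\{\varphi\}\in|\varphi|$.

For part 3, the inclusion from right to left holds by the definition of $R$. For the other, let $x^\circ=\{\chi\mid x\vdash\Box\chi\}$. This set contains $\top$ and is closed under $\wedge$, by rules 13 and 12. Its members are consistent, since $x$ entails them by rule 14. So $x^\circ$ is a base, and $xRx^\circ$. If $x$ belongs to the left side, then $x^\circ\vdash\varphi$ for some $\varphi\in\Gamma$, whence $x\vdash\Box\varphi$ by rule 11. ∎

The frame conditions now follow by calculation.

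**Proposition 4.4.** The canonical frame is an epistemic compatibility frame.

*Proof.* For any base $y$, equation $(*)$ and Lemma 4.3 give
$$\Box\neg\{y\}=\bigcup_{\psi\in y}|\Box\neg\psi|=\bigcup_{\psi\in y}|\neg\Diamond\psi|=\neg\{y^\Diamond\},$$
$$\Box\neg\neg\{y\}=\Box\bigcap_{\psi\in y}|\psi|=\bigcap_{\psi\in y}|\Box\psi|\ni y^\Box.$$
The first set is regular and the second is nonempty, so Lemma 3.3 applies. ∎

This brings us to the main theorem.

**Theorem 4.5.** For $\varphi,\psi\in\mathcal{EL}$, the following are equivalent:

1. $\varphi\vdash_{\mathsf{EO}}\psi$;
2. $\varphi$ entails $\psi$ over epistemic ortholattices;
3. $\varphi$ entails $\psi$ over epistemic compatibility frames.

The same holds for $\varphi,\psi\in\mathcal{EL}^+$, with $\mathsf{EO}^+$, epistemic ortho-Boolean lattices, and stratified epistemic compatibility frames.

*Proof.* From 1 to 2, rules 1–15 hold in every epistemic ortholattice by Definition 2.3. Rule 16 holds in the ortho-Boolean case because formulas of $\mathcal B_n$ take values in $B_n$.

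From 2 to 3, the algebra $O(\mathcal F)$ is of the required kind by Lemma 3.3 and § 3.3.

From 3 to 1, take the canonical frame. Each $|\chi|=\neg|\neg\chi|$ is regular. For $\mathsf{EO}^+$, also put $\mathbb B_0=\{|\alpha|\mid\alpha\in\mathcal B_0\}$. Then $\mathbb B_n=\{|\alpha|\mid\alpha\in\mathcal B_n\}$ for all $n$, by Lemma 4.3. Rule 16 makes this lattice distributive, so the frame is stratified.

Interpret each variable $p$ as $|p|$. By Lemma 4.3, every formula $\chi$ has value $|\chi|$. If $\varphi\nvdash\psi$, then $\varphi$ is consistent, and the base $\{\varphi\}$ makes $\varphi$ true without making $\psi$ true. ∎

## 5 Constructing possibilities from intervals

We turn to HM's construction of a frame from a Boolean algebra $B$ with $0\neq1$. When $B$ is a powerset, it turns a possible worlds model into a possibility model. Write $B^+=B\setminus\{0\}$.

**Definition 5.1.** The *epistemic frame* $B^{\mathsf e}$ consists of the pairs $(a,i)$ of elements of $B$ with $0\ne a\le i$, where:

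- $(a,i)\between(a',i')$ iff $a\wedge a'\ne0$, $a\le i'$, and $a'\le i$;
- $(a,i)R(a',i')$ iff $a\le a'$ and $i'\le i$.

Plainly $\between$ is reflexive and symmetric, and $R$ is reflexive. Associate with $x=(a,i)$ the interval $[x]=\{c\mid a\le c\le i\}\subseteq B^+$. For $c\in B^+$, write $\dot c=(c,c)$. Three facts are immediate from the definition:

- **(I1)** $xRy$ iff $[y]\subseteq[x]$.
- **(I2)** $x\between\dot c$ iff $c\in[x]$.
- **(I3)** If $x\between y$, then $[x]$ meets $[y]$. Indeed, both contain the join of the two first coordinates.

These facts determine $\Box$ on all regular sets. For $X\subseteq B^+$, define
$$m(X)=\{x\mid[x]\subseteq X\}.$$

**Lemma 5.2.** The map $m$ embeds the Boolean algebra $\wp(B^+)$ into $O(B^{\mathsf e})$, and $\Box$ fixes each $m(X)$. For every regular $U$,
$$\Box U=m(\{c\in B^+\mid\dot c\in U\}).$$

*Proof.* The map preserves intersections and the top. It is injective because $\dot c\in m(X)$ iff $c\in X$. If $[x]$ misses $X$, then $x\in\neg m(X)$ by (I3). If $[x]$ contains some $c\in X$, then $x\between\dot c\in m(X)$ by (I2). Therefore
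$$\neg m(X)=m(B^+\setminus X).$$
In particular, every value of $m$ is regular. By (I1), $\Box m(X)=m(X)$.

Now let $U$ be regular and $X=\{c\mid\dot c\in U\}$. Since $xR\dot c$ for each $c\in[x]$, we have $\Box U\subseteq m(X)$. By (I2), the interval of any point of $\neg U$ misses $X$, so $\neg U\subseteq\neg m(X)$. Negating gives $m(X)\subseteq U$, and hence $m(X)=\Box m(X)\subseteq\Box U$. ∎

Thus the range of $\Box$ on $O(B^{\mathsf e})$ is a Boolean subalgebra isomorphic to $\wp(B^+)$.

**Example 5.3.** If $B$ is the powerset of two worlds, then $B^+$ has three elements, so the range of $\Box$ has eight. This is the eight-element Boolean algebra in HM's Example 3.33.

We can now prove the lifting theorem.

**Theorem 5.4.** For any Boolean algebra $B$ with $0\ne1$:

1. $B^{\mathsf e}$ is an epistemic compatibility frame;
2. the map $e(b)=\{(a,i)\mid a\le b\}$ embeds $B$ into the complete epistemic ortholattice $O(B^{\mathsf e})$, preserving all existing meets and joins;
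3. $O(B^{\mathsf e})$ is S5;
4. if $b\notin\{0,1\}$, then $\Diamond e(b)\nsubseteq e(b)$;
5. with $\mathbb B_0=e[B]$, the frame is stratified, so $O(B^{\mathsf e})$ is a complete epistemic ortho-Boolean lattice.

*Proof.* For part 1, we apply Lemma 3.3 to $y=(a,i)$. The set $\Box\neg\{y\}$ is regular by Lemma 5.2. If $(b,j)\between\dot a$, then $b\le a\le j$, so $(b,j)\between y$. Hence $\dot a$ refines $y$. Since $\dot a$ is its own only successor, $\dot a\in\Box\neg\neg\{y\}$.

For part 2, $e$ clearly preserves all existing meets, and it is injective because $\dot c\in e(b)$ iff $c\le b$. If $a\le\neg b$, then $(a,i)$ is compatible with no point of $e(b)$. Otherwise $(a,i)\between(a\wedge b,i)\in e(b)$. So $\neg e(b)=e(\neg b)$. This shows that the values of $e$ are regular and, by De Morgan's laws, that $e$ preserves existing joins.

For part 3, both $\Box U$ and $\Diamond U=\neg\Box\neg U$ lie in the range of $m$, which $\Box$ fixes.

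For part 4, Lemma 5.2 gives $\Diamond e(b)=\neg\Box e(\neg b)=m(\{c\mid c\wedge b\ne0\})$. This set contains $(1,1)$, whereas $e(b)$ does not.

For part 5, $\mathbb B_0$ is Boolean by part 2. Every later $\mathbb B_n$ is generated by values of $\Box$. It is therefore a subalgebra of the range of $m$, and hence Boolean. ∎

## 6 Comparisons

Consider first completeness. HM pass to the Lindenbaum–Tarski algebra, take its proper filters as possibilities, and invoke the embedding theorem of Goldblatt (1975). They construct three auxiliary filters, treating each by an argument about finite meets, and verify $R$-regularity in a form with three alternating quantifiers. Stratification takes a further argument about filters.

Our proof is still a canonical model argument in the tradition of Goldblatt (1974). Identifying bases with the same consequences recovers HM's frame, and $x^\circ$, $y^\Diamond$, and $y^\Box$ correspond to their three filters. The saving comes from two changes. Bases need no closing up, so $y^\Diamond$ and $y^\Box$ are available at once. And the truth lemma for $\Box$ is proved for unions, so it also yields $R$-regularity. The quotient algebra and the embedding theorem drop out, and one cycle of implications gives all four of HM's completeness theorems for the two logics.

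Several ingredients have precedents:

- Lemma 2.4 is HM's Proposition 3.7, and Lemma 4.1 restates their Lemma 3.25. The last step of Lemma 3.3 follows their explanation of Proposition 4.27.
- Harding, McDonald, and Peinado (2024) use the directedness of the image of a filter under a quantifier in their study of monadic ortholattices.
- Verifying a frame condition by exhibiting a set as the polar of one point is familiar from polarity semantics; see Conradie, Palmigiano, and Tzimoulis (2018).
- Holliday (2022, 2024) gives representation theorems for much wider classes of modal lattices. Applying them here would still leave Knowability and stratification to be checked.

For the lifting theorem, the change is larger. HM establish $R$-regularity and the S5 laws by separate calculations with witnesses. For stratification, they characterize joins of conjunctions of modal propositions (Lemma 5.9) and derive a general distributive law for generators (Lemma 5.10). They then show by induction that the hierarchy stabilizes at level one, and apply a distributivity criterion of Kolibiar (1972). Lemma 5.2 replaces all of these steps, and it describes $\Box U$ for every proposition $U$.

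The seeds of that lemma are in HM. They explain accessibility using intervals, and their Lemma 5.9 quantifies over the elements between $a$ and $i$. Our arguments for Knowability and for the embedding $e$ are essentially theirs. We have not found the identification of the range of $\Box$ with $\wp(B^+)$ in earlier work. Tokuo (2026) also places boxed propositions in a Boolean subalgebra, but for frames in which compatible points have the same successors. That condition fails in $B^{\mathsf e}$ whenever $B$ has more than two elements.

## 7 Conclusion

Both of HM's main results come down to computing $\Box$. In the canonical frame, $\Box$ takes $\neg\{y\}$ to $\neg\{y^\Diamond\}$. In the epistemic frame of a Boolean algebra, $\Box U$ consists of the intervals whose one-point subintervals all lie in $U$. The second description may also help with a problem that HM leave open and that we have not addressed: finding a natural axiomatization of the logic of epistemic frames of Boolean algebras.
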